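\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ssect}[subsection]{}
\newtheorem{Remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Kl}{\widetilde K_{\mathrm{lisse}}}
\newcommand{\Dbc}{D^b_c}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
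\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Laumon's Theorem on Direct Images over Noetherian Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare direct images with and without proper support, in the
Grothendieck group modulo the Tate twist, for Artin stacks of finite type
over a Noetherian scheme. With torsion coefficients the two agree as soon
as the ordinary direct image is bounded and constructible, under a natural
condition on stabilizers. With $\ell$-adic coefficients the same holds over
every quasi-excellent or Nagata base and over every base of dimension at
most~$2$, but it fails on a regular scheme of dimension~$3$. This extends
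theorems of Laumon and of Illusie and Zheng.
\end{abstract}

\renewcommand\contentsname{Summary}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\numberwithin{equation}{section}

Let $S$ be a Noetherian scheme, $\ell$ a prime invertible on $S$, and
$\Lambda$ a finite extension of $\F_\ell$ or of $\Q_\ell$. For a stack $\cY$
of finite type over $S$, let $\Kt(\cY)$ be the Grothendieck group of
constructible $\Lambda$-sheaves on $\cY$, with every sheaf identified with
its Tate twist. Given a morphism $f\colon\cX\to\cY$ and a constructible
complex $L$ on $\cX$, we are concerned with the equality
\begin{equation}\label{e.main}
[Rf_*L]=[Rf_!L]\quad\text{in }\Kt(\cY).
\end{equation}

Laumon \cite{La} proved it for schemes over a field. Illusie and Zheng
\cite[1.3, 2.2, 2.18]{IZ} extended it to Deligne--Mumford stacks, the inertia
of $f$ being prime to $\ell$ if $\Lambda$ is finite. Their base $S$ is
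regular, has dimension $\le1$, and satisfies a condition (A) on the existence
of unibranch open subschemes, recalled in \ref{s.cond}. Zheng \cite[\S~9]{Zh}
deduced the torsion case from the $\ell$-adic one and compared other pairs of
operations. Virk \cite{Vi} treated constructible sheaves and mixed Hodge
modules on complex varieties and on their quotients by linear algebraic
groups. These are the most general results known to us. They leave three
questions open.
\begin{enumerate}
\item By Gabber's finiteness theorem, both sides of \eqref{e.main} make sense
for schemes over any quasi-excellent base. Are they equal?
\item Does \eqref{e.main} hold over an arbitrary Noetherian base whenever its
left-hand side is defined?
\item For which morphisms of Artin stacks does it hold?
\end{enumerate}

The answers are stated in \S~\ref{S1}. The answer to (a) is yes
(\ref{t.qe}). The answer to (b) is yes for torsion coefficients. For
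$\ell$-adic coefficients it is yes if $S$ satisfies (A), and also if
$\dim S\le2$ (\ref{t.main}). Thus regularity is never needed, and each of the
other two hypotheses of \cite{IZ} suffices on its own. They cannot both be
dropped: there is a counterexample on a regular scheme of dimension~$3$
(\ref{t.cex}). As for (c), the stabilizers of $f$ may be any groups whose
identity component is unipotent after reduction and whose number of
components is invertible in $\Lambda$. The equality fails for
$B\G_m\to\Spec\C$.

In \S~\ref{S2} we give criteria for a class in $\Kt$ to vanish. One of them,
a counting argument, replaces the monodromy filtration used in \cite{IZ}.
It requires a bound on Betti numbers in Kummer towers, which we derive in
\S~\ref{S3} from Gabber's local uniformization theorem. In \S~\ref{S4} we
treat quasi-excellent bases, and prove a generic version of \eqref{e.main}
over any base.

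In \S~\ref{S5} we remove the excellence hypothesis. Direct images do not
commute with completion, but cohomology with support in the closed fibre
does, by a theorem of Fujiwara and Gabber, and this turns out to be enough.
The counterexample is constructed in \S~\ref{S6}.

\section{Statement of the results}\label{S1}
\numberwithin{equation}{subsection}

\begin{ssect}\label{s.conv}
We keep $S$, $\ell$ and $\Lambda$ as above. A \emph{stack} is an Artin stack
of finite type over $S$, with quasi-compact separated diagonal. Let $\cO$ be
$\Lambda$ itself if $\Lambda$ is finite, and the ring of integers of
$\Lambda$ otherwise. Let $F$ be the residue field of $\cO$.

We use the categories $D(\cX,\cO)$ and the six operations of Liu and Zheng
\cite{LZ}, whose construction needs no finiteness hypothesis. They satisfy
base change for $Rf_!$, smooth base change, and Poincar\'e duality for smooth
morphisms. In the $\ell$-adic case $D(\cX,\cO)$ is the limit of the derived
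$\infty$-categories with coefficients in the finite quotients of $\cO$. The
reduction $M\mapsto\overline M=M\otimes^L_\cO F$ is conservative and commutes
with direct and inverse images. A complex $M$ lies in $\Dbc$, $D^+_c$ or
$D^-_c$ when $\overline M$ does. It then has cohomology sheaves $\cH^q(M)$,
which are constructible $\cO$-sheaves.

Constructible (resp.\ lisse) $\Lambda$-sheaves are obtained from
constructible (resp.\ lisse) $\cO$-sheaves by tensoring the morphisms with
$\Lambda$. Lisse $\Lambda$-sheaves are stable under kernels, cokernels and
extensions. The group $\Kt(\cX)$ is the quotient of the Grothendieck group of
constructible $\Lambda$-sheaves by the relations $[\cG(1)]=[\cG]$.

We call a complex $M$ in $D^+_c$ or $D^-_c$ \emph{finite} if
$\cH^q(M)\otimes\Lambda=0$ for almost all $q$. It then has a class
\[
[M]=\sum_q(-1)^q[\cH^q(M)\otimes\Lambda]\in\Kt(\cX).
\]
For $\Lambda$ finite this just means $M\in\Dbc$. In the $\ell$-adic case we
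allow torsion in infinitely many degrees, as in the cohomology of
$B(\Z/\ell)$.
\end{ssect}

\begin{ssect}\label{s.cond}
Following \cite[2.1]{IZ}, a Noetherian scheme $T$ \emph{satisfies} (A) if
each nonempty $T$-scheme of finite type contains a nonempty open subscheme
which is geometrically unibranch. This holds for Nagata schemes, in
particular for quasi-excellent ones. We consider the following weaker
condition on $S$.
\begin{itemize}
\item[(A$_2$)] Every integral closed subscheme of $S$ of codimension $\ge2$
satisfies (A).
\end{itemize}
It holds if $S$ satisfies (A). It also holds if $\dim S\le2$, since the
subschemes in question are then spectra of fields. On a morphism of stacks
$f\colon\cX\to\cY$ we impose the following condition.
\begin{itemize}
\item[(B)] For each point $x$ of $\cX$ with values in an algebraically closed
field, the group $G=\Ker(\Aut(x)\to\Aut(f(x)))$ is such that $G^0_\red$ is
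unipotent and the order of $\pi_0(G)$ is invertible in $\Lambda$.
\end{itemize}
Representable morphisms satisfy (B). So do all morphisms of Deligne--Mumford
stacks in the $\ell$-adic case, and those of prime to $\ell$ inertia in the
torsion case.
\end{ssect}

\begin{Theorem}\label{t.main}
Let $f\colon\cX\to\cY$ satisfy \textup{(B)} and let $L\in\Dbc(\cX,\cO)$. Then
$Rf_!L$ is finite. Assume that $Rf_*L$ is finite as well.
\begin{enumerate}
\item If $\Lambda$ is finite, or if $S$ satisfies \textup{(A$_2$)}, then
$[Rf_*L]=[Rf_!L]$ in $\Kt(\cY)$.
\item If $\cY$ is a scheme, then, for any $S$ and $\Lambda$, the two classes
have the same restriction to $\Kt(y)$ for every point $y$ of $\cY$.
\end{enumerate}
\end{Theorem}

The finiteness of $Rf_*L$ is needed for the statement to make sense, and it
may fail over a Noetherian base \cite[XIX]{ILO}. It is automatic in the
setting of \cite{IZ}, and also in the following one.

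\begin{Theorem}\label{t.qe}
Assume $S$ quasi-excellent, and let $L\in\Dbc(\cX,\cO)$.
\begin{enumerate}
\item For a closed immersion $i\colon\cZ\to\cX$, the complex $Ri^!L$ lies in
$\Dbc$ and $[Ri^!L]=[i^*L]$ in $\Kt(\cZ)$.
\item For $f\colon\cX\to\cY$ satisfying \textup{(B)}, the complex $Rf_*L$ is
finite and $[Rf_*L]=[Rf_!L]$ in $\Kt(\cY)$.
\end{enumerate}
\end{Theorem}

Condition (A$_2$) cannot be omitted from \ref{t.main} (a), and the bound
$\dim S\le 2$ is optimal:

\begin{Theorem}\label{t.cex}
Let $\Lambda=\Q_\ell$. There exist a regular Noetherian affine $\C$-scheme
$S$ of dimension~$3$, an open immersion $j\colon U\to S$ and
$L\in\Dbc(U,\Z_\ell)$ such that $Rj_*L\in\Dbc(S,\Z_\ell)$ and
$[Rj_*L]\ne[j_!L]$ in $\Kt(S)$.
\end{Theorem}

\begin{Remark}
(a) Condition (B) cannot be omitted, even if both direct images are bounded.
Consider $p\colon\Spec\C\to B\G_m$ and $f\colon B\G_m\to\Spec\C$. The
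complexes $Rp_*\cO$ and $Rp_!\cO[1]$ are both cones of the Euler class
$\cO(-1)[-2]\to\cO$. For $L=Rp_*\cO$ we get $Rf_*L=\cO$ and $Rf_!L=\cO[1]$,
of classes $1$ and $-1$.

(b) The Noetherian hypothesis cannot be omitted either. If $j$ is the
inclusion of the generic point in the spectrum of a valuation ring of rank
one with algebraically closed fraction field, then $Rj_*F=F$ has rank $1$ at
the closed point.

(c) Coefficients in an algebraic extension of $\F_\ell$ or $\Q_\ell$ are
covered by passage to the limit. We do not consider the larger coefficient
fields allowed in \cite{IZ}.
\end{Remark}

\section{Vanishing criteria in Grothendieck groups}\label{S2}

\begin{ssect}\label{s.K}
For a connected stack $\cZ$, define $\Kl(\cZ)$ like $\Kt(\cZ)$, using only
lisse sheaves, that is, continuous representations of the profinite group
$\pi_1(\cZ)$. By the Jordan--H\"older theorem it is a free abelian group,
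with basis the orbits of simple lisse sheaves under Tate twist. We shall use
three elementary facts.
\begin{enumerate}
\item A morphism which is surjective on $\pi_1$ induces an injection on
$\Kl$. Indeed, pullback preserves simple sheaves and is injective on their
isomorphism classes.
\item Let $\cZ$ be irreducible. Over a nonempty open substack, a given
element of $\Kt(\cZ)$ comes from $\Kl$. An element of $\Kl(\cZ)$ with zero
image in $\Kt(\cZ)$ becomes zero in $\Kl$ of a nonempty open substack. Indeed,
each assertion involves finitely many constructible sheaves.
\item An element $x\in\Kt(\cY)$ is zero if every integral closed substack of
$\cY$ has a nonempty open substack on which $x$ vanishes. This follows by
Noetherian induction from the formula $x=j_!j^*x+i_*i^*x$ for complementary
open and closed immersions $j$ and $i$.
\end{enumerate}
\end{ssect}

The first criterion is essentially \cite[2.3]{IZ}.

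\begin{Lemma}\label{l.points}
Let $Y$ be a Noetherian scheme. If $\Lambda$ is finite or $Y$ satisfies
\textup{(A)}, then $\Kt(Y)\to\prod_{y\in Y}\Kt(y)$ is injective.
\end{Lemma}

\begin{proof}
By \ref{s.K} it suffices to show, for $Y$ integral with generic point $\eta$,
that an element of $\Kl(Y)$ which vanishes at $\eta$ vanishes on a nonempty
open subscheme. If $\Lambda$ is finite, the category of constructible sheaves
on $\eta$ is the colimit of the categories of lisse sheaves on the nonempty
open subschemes, and the claim follows. Under (A) we may assume $Y$
geometrically unibranch. Then $\pi_1(\eta)\to\pi_1(Y)$ is surjective and
\ref{s.K} (a) applies.
\end{proof}

The second criterion reduces statements on stacks to statements on schemes.
The use of charts with connected fibres for this purpose is borrowed from
Virk \cite[4.1]{Vi}, and their construction follows \cite[Ch.~6]{LMB}.

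\begin{Lemma}\label{l.charts}
Let $x\in\Kt(\cY)$, and let $p\colon Y\to\cY$ run through the smooth
morphisms from affine schemes.
\begin{enumerate}
\item If every $p^*x$ is zero, then $x=0$.
\item If $S$ is irreducible and every $p^*x$ vanishes over some nonempty open
subset of $S$, then so does $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cZ\subset\cY$ be an integral closed substack, and $P\to\cY$ a smooth
presentation with $P$ affine. Over a nonempty open substack $\cZ^\circ$ of
$\cZ$, the connected components of the geometric fibres of $P\to\cY$ form a
finite \'etale cover \cite[6.8]{LMB}, of some degree $d\ge1$. Let $P^d$ be
the $d$-th fibre power of $P$ over $\cY$, and put
\[
W=(P^d\times\mathrm{GL}_d)/\mathfrak S_d,
\]
where $\mathfrak S_d$ permutes the factors of $P^d$ and acts on
$\mathrm{GL}_d$ by translation by permutation matrices. The action is free,
so $W$ is a quasi-separated algebraic space, smooth over $\cY$.

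Let $W'$ be the open subspace of $W\times_\cY\cZ^\circ$ where the $d$ points
of $P$ lie in pairwise distinct components. A geometric fibre of
$W'\to\cZ^\circ$ is the quotient of a smooth space whose $d!$ components are
permuted transitively, so it is irreducible. Hence $W'$ is integral. By
\cite[II.6.4]{Kn}, its generic point has an affine \'etale neighbourhood
$Y\to W$ with trivial residue extension. Thus $Y\times_\cY\cZ^\circ$ contains
a nonempty open subscheme $Y'$ which embeds as an open subspace of $W'$.

Shrink $\cZ^\circ$ so that $x$ comes from an element
$x_0\in\Kl(\cZ^\circ)$. Suppose that $p^*x$ vanishes on a nonempty open
subscheme of $Y'$. By \ref{s.K} (b), $x_0$ becomes zero in $\Kl(Y'')$ for a
smaller one, $Y''$. Let $\cZ''$ be its open image in $\cZ$. The morphism
$Y''\to\cZ''$ is smooth and surjective with geometrically connected fibres,
hence surjective on $\pi_1$. By \ref{s.K} (a), $x$ vanishes on $\cZ''$.

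This proves (a), by \ref{s.K} (c). In case (b) the argument applies to every
$\cZ$ dominating $S$. Noetherian induction gives a finite stratification of
$\cY$ into irreducible strata such that $x$ vanishes on those which dominate
$S$. The others disappear when $S$ is shrunk.
\end{proof}

The third criterion is the counting argument.

\begin{Lemma}\label{l.count}
Let $Z$ be a connected Noetherian scheme with a geometric point $z$. Let
$A_n\in D^+_c(Z,\cO)$, $n\ge1$, be finite complexes fitting into
distinguished triangles
\begin{equation}\label{e.tri}
A_n\to A_{n+1}\to A_1(-n)\to.
\end{equation}
Assume that the sheaves $\cH^q(A_1)\otimes\Lambda$ are lisse and that, for
each $q$, $\dim_F\cH^q(\overline{A_n})_z$ is bounded independently of $n$.
Then $[A_1]=0$.
\end{Lemma}

\begin{proof}
Let $I$ be the finite set of $q$ with $\cH^q(A_1)\otimes\Lambda\ne0$. By
\eqref{e.tri}, the sheaves $\cH^q(A_n)\otimes\Lambda$ are lisse, they vanish
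for $q\notin I$, and $[A_n]=n[A_1]$ in $\Kl(Z)$. Let $m\colon\Kl(Z)\to\Z$ be
a coordinate for the basis of \ref{s.K}. Its value on a sheaf lies between
$0$ and the rank. As $\cH^q(A_n)\otimes F$ embeds in
$\cH^q(\overline{A_n})$, we obtain
\[
n\,|m([A_1])|=|m([A_n])|\le\sum_{q\in I}\dim_F\cH^q(\overline{A_n})_z .
\]
The right-hand side is bounded, so $m([A_1])=0$.
\end{proof}

\section{A finiteness theorem for Kummer towers}\label{S3}

\begin{ssect}\label{s.J}
We introduce an integral form of the unipotent local systems used by
Beilinson \cite{Be}. Let $\G$ be the multiplicative group over $\Z[1/\ell]$.
The compatible systems of $\ell$-power roots of the coordinate form a
$\Z_\ell(1)$-torsor on $\G$. Identify a geometric fibre with $\Z_\ell$. Then
$\pi_1(\G)$ acts by affine maps $z\mapsto\alpha z+\beta$, where $\alpha$ is
the cyclotomic character. These maps preserve the module of polynomials of
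degree $<n$ sending $\Z_\ell$ to $\Z_\ell$, which has the basis
$\binom za$, $0\le a<n$. Tensoring with $\cO$, we get lisse sheaves $J_n$ on
$\G$, with $J_1=\cO$ and exact sequences
\begin{equation}\label{e.J}
0\to J_n\to J_{n+1}\to\cO(-n)\to0 .
\end{equation}

Put $J_\infty=\varinjlim\overline{J_n}$. By Mahler's theorem, its stalk is
the space of all locally constant functions $\Z_\ell\to F$. After base change
to $\Z[1/\ell,\mu_{\ell^\infty}]$ we have $\alpha=1$, and the operator
$(\Delta\varphi)(z)=\varphi(z+1)-\varphi(z)$ gives exact sequences
\[
0\to\overline{J_n}\to J_\infty\xrightarrow{\ \Delta^n\ }J_\infty\to0 .
\]
Let $\Phi$ be a triangulated functor on $D^+(\G,F)$ composed of inverse
images, direct images, extensions by zero and tensor products with fixed
complexes. The above base change is pro-\'etale, so it does not alter the
geometric stalks of the values of $\Phi$. Therefore
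\begin{equation}\label{e.bound}
\dim\cH^q(\Phi(\overline{J_n}))_z\le
\dim\cH^{q-1}(\Phi(J_\infty))_z+\dim\cH^{q}(\Phi(J_\infty))_z
\end{equation}
for every $n$ and every geometric point $z$.
\end{ssect}

\begin{ssect}
Let $X$ be a Noetherian $\Z[1/\ell]$-scheme and $t$ a function on $X$. Let
$i\colon Z=V(t)\to X$ and $j\colon U=X-Z\to X$ be the inclusions. We view $t$
as a morphism $U\to\G$, and for $L\in D^+(U,F)$ we put
\[
\Psi_X(L)=i^*Rj_*(L\otimes t^*J_\infty),\qquad
\Psi^q_X(L)=\cH^q(\Psi_X(L)).
\]
The same definition applies to stacks, and commutes with smooth pullback. For
$p\colon X'\to X$ proper, the projection formula and proper base change give
\begin{equation}\label{e.proper}
\Psi_X(Rp_*M)\simeq Rp_*\Psi_{X'}(M).
\end{equation}
\end{ssect}

\begin{Theorem}\label{t.psi}
If $X$ is quasi-excellent, $\Psi_X$ sends $D^+_c(U,F)$ to $D^+_c(Z,F)$.
\end{Theorem}

For schemes of finite type over a trait with uniformizer $t$, this is a
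variant of Deligne's finiteness theorem for nearby cycles
\cite[Th.~finitude 3.2]{SGA4d}. Our proof is modelled on Gabber's approach to
finiteness \cite[XIII]{ILO}. It rests on the following form of his
uniformization theorem, obtained by combining \cite[VII 1.1]{ILO} and
\cite[II 3.2.1]{ILO}.
\begin{itemize}
\item[(U)] Let $X$ be integral and quasi-excellent, and $Z\ne X$ a closed
subset. There are finitely many regular schemes $X_a$ of finite type over
$X$, in each of which the inverse image of $Z$ is the support of a strict
normal crossings divisor, a proper surjective morphism $p\colon X'\to X$, an
open covering $X'=\bigcup V_a$, and $X$-morphisms $h_a\colon V_a\to X_a$.
\end{itemize}

\begin{Lemma}\label{l.snc}
If $X$ is regular and $Z$ is the support of a strict normal crossings
divisor, the sheaves $\Psi^q_X(F)$ are constructible.
\end{Lemma}

\begin{proof}
By absolute purity \cite[XVI 3.1.1, 3.1.4]{ILO}, $R^1j_*F$ is the direct sum
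of the sheaves $F(-1)$ on the components of $Z$, and $R^qj_*F$ is its $q$-th
exterior power. These sheaves are lisse on the strata of $Z$. By \eqref{e.J},
so are the sheaves $R^qj_*(t^*\overline{J_n})$. On each connected stratum,
their colimit $\Psi^q_X(F)$ thus corresponds to a discrete $\pi_1$-module. It
remains to see that its stalks are finite.

We may assume $X$ strictly local and $t=ux_1^{e_1}\cdots x_r^{e_r}$, where
$u$ is a unit, the $x_a$ are part of a regular system of parameters,
$r\ge1$ and $e_a\ge1$. Let $U_m$ be obtained from $U$ by adjoining
$\ell^m$-th roots of the $x_a$. By purity, $H^*(U_m,F)$ is the exterior
algebra on the Kummer classes of these roots, so the transition maps vanish
in positive degrees. Hence $\varprojlim U_m$ is an $F$-acyclic Galois cover
of $U$, with group $\Pi\simeq\Z_\ell^r$.

The sheaf $t^*J_\infty$ is associated with the module of locally constant
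functions on $\Z_\ell$, on which $\Pi$ acts by translations through
$e=(e_1,\dots,e_r)\colon\Pi\to\Z_\ell$. The image of $e$ has finite index
$c$. By Shapiro's lemma, $H^q(U,t^*J_\infty)\simeq H^q(\Ker e,F)^c$. This is
finite, since $\Ker e\simeq\Z_\ell^{r-1}$.
\end{proof}

\begin{proof}[Proof of \ref{t.psi}]
We show by induction on $q$, for all pairs $(X,t)$ at once, that
$\Psi^q_X(L)$ is constructible for every constructible sheaf $L$. This
suffices, and it is trivial for $q<0$. Recall that constructible sheaves on a
Noetherian scheme are stable under subquotients, extensions and proper higher
direct images.

Assume the claim in degrees $<q$. Let $L\to M$ be a morphism to an object of
$D^{\ge0}_c$ which is injective on $\cH^0$. Its cone $C$ lies in
$D^{\ge0}_c$, so $\Psi^{q-1}_X(C)$ is constructible. Consequently
\begin{equation}\label{e.ker}
\Ker(\Psi^q_X(L)\to\Psi^q_X(M))\text{ is constructible.}
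\end{equation}

By \cite[IX 2.14]{SGA4}, $L$ embeds in a finite sum of direct images of
constant sheaves $F$ by finite morphisms from integral schemes. By Zariski's
main theorem, these morphisms extend to finite morphisms from integral
schemes to $X$. In view of \eqref{e.ker} and \eqref{e.proper}, we may assume
that $X$ is integral, $t\ne0$ and $L=F$.

Take the data given by (U). By \eqref{e.ker} and \eqref{e.proper}, the first
arrow in
\[
\Psi^q_X(F)\to\cH^q(Rp_*\Psi_{X'}(F))\to p_*\Psi^q_{X'}(F)
\]
has constructible kernel. So has the second, since its kernel is built from
subquotients of the sheaves $R^bp_*\Psi^{q-b}_{X'}(F)$ with $b\ge1$. The
composite is adjoint to the pullback map
$\rho\colon p^*\Psi^q_X(F)\to\Psi^q_{X'}(F)$, so its image lies in
$p_*\Img\rho$. On $V_a$, the map $\rho$ factors through
$h_a^*\Psi^q_{X_a}(F)$, which is constructible by \ref{l.snc}. Hence
$\Img\rho$ is constructible, and so is $\Psi^q_X(F)$.
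\end{proof}

\section{The quasi-excellent case and the generic case}\label{S4}

We shall prove \ref{t.qe} together with the following variant.

\begin{Proposition}\label{p.gen}
Let $S$ be any irreducible Noetherian scheme. The conclusions of \ref{t.qe}
hold over a nonempty open subset of $S$, which depends on $L$ and on $i$ or
$f$.
\end{Proposition}

We first deal with the stabilizers.

\begin{Lemma}\label{l.gerbe}
Let $Y$ be an affine scheme of finite type over $S$, let $f\colon\cX\to Y$
satisfy \textup{(B)}, with $\cX$ reduced and nonempty, and let
$L\in\Dbc(\cX,\cO)$. There is a nonempty open substack $\cU$ on which $f$
factors as $\cU\xrightarrow{c}X\xrightarrow{g}Y$, with $X$ an integral affine
scheme of finite type, such that:
\begin{enumerate}
\item $Rc_*L$ and $Rc_!L$ are finite and have the same class in $\Kt(X)$;
\item the sheaves $R^qc_*L$ are lisse, and only finitely many simple lisse
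$F$-sheaves occur among their subquotients.
\end{enumerate}
\end{Lemma}

\begin{proof}
A dense open substack $\cU$ is a gerbe over an algebraic space $X$, and the
projection $c$ is smooth \cite[06RC, 0DN8]{Stacks}. After shrinking, $X$ is
an integral affine scheme of finite type over $Y$, and the $\cH^q(L)$ are
lisse on $\cU$. By d\'evissage we may assume that $L$ is a lisse sheaf.

The geometric generic fibre of $c$ is $BG$, where $G_\red$ is an extension of
a finite group $\Gamma$, of order invertible in $\Lambda$, by a smooth
connected unipotent group $N$. As a variety, $N$ is an affine space, say of
dimension $d$. After shrinking $X$, this description spreads out over a
finite surjective $X'\to X$, composed of an \'etale and a radicial morphism.
Base change to $X'$ commutes with $Rc_*$ and $Rc_!$.

Over $X'$, the morphism $BG_\red\to BG$ is a finite universal homeomorphism.
The morphism $b\colon BG_\red\to B\Gamma$ is smooth, and $b^*$ is fully
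faithful on derived categories because $N$ is an affine space. Since $N$ has
connected fibres, $L=b^*L_0$ for a lisse sheaf $L_0$ on $X'$ with an action
of $\Gamma$. As $c$ is smooth of relative dimension $-d$, we get over $X'$
\[
Rc_*L\simeq R\mathcal{H}om_{\cO[\Gamma]}(\cO,L_0),\qquad
Rc_!L\simeq(\cO\otimes^L_{\cO[\Gamma]}L_0)(d)[2d].
\]
So both complexes have lisse cohomology sheaves. Put $M=R^0c_*L$. The
canonical morphisms
\[
M\to Rc_*L,\qquad
M\leftarrow Rc_!\,c^*M(-d)[-2d]\to Rc_!L(-d)[-2d]
\]
are defined over $X$. By the formulas above, they induce isomorphisms on the
sheaves $\cH^q\otimes\Lambda$. This proves (a).

Over $X'$, each $R^qc_*L$ is a subquotient of a sum of copies of $L_0$. Hence
its simple subquotients on $X$ are representations of a fixed finite quotient
of $\pi_1(X)$, namely one whose kernel is contained in $\pi_1(X')$ and acts
trivially on $L_0\otimes F$. This proves (b).
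\end{proof}

\begin{ssect}\label{s.shriek}
It follows that $Rf_!L$ is finite whenever $f$ satisfies (B), over any
Noetherian base. Indeed, we may assume that the target is an affine scheme
and argue by Noetherian induction on $\cX$, using \ref{l.gerbe} (a) and the
fact that $Rg_!$ has finite amplitude and preserves constructibility. As
$Rf_!$ is $\cO$-linear and commutes with twists, it induces a homomorphism
$f_!\colon\Kt(\cX)\to\Kt(\cY)$.
\end{ssect}

\begin{proof}[Proof of \ref{t.qe} and \ref{p.gen}]
We speak of the \emph{generic case} for \ref{p.gen}. In that case we allow
ourselves to shrink $S$ finitely many times. For a morphism of schemes of
finite type over $S$, the direct image of a given object of $\Dbc$ lies in
$\Dbc$. This is Gabber's theorem \cite[Introduction, Th.~1]{ILO} for $S$
quasi-excellent, and Deligne's theorem \cite[Th.~finitude 1.9]{SGA4d} in the
generic case. In particular the first assertion of \ref{t.qe} (a), which is
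local for the smooth topology, holds.

\emph{Step 1: a principal subscheme.} Let $X$ be an affine scheme,
$i\colon Z=V(t)\to X$ a closed immersion, and $j$ its complement. Put
\[
A_n=i^*Rj_*(j^*L\otimes t^*J_n).
\]
Then $A_1\in\Dbc$, and \eqref{e.J} gives triangles \eqref{e.tri}, so every
$A_n$ lies in $\Dbc$. Stratify $Z$ into irreducible strata on which the
$\cH^q(A_1)$ are lisse.

If $S$ is quasi-excellent, \ref{t.psi} and \eqref{e.bound} bound the stalks
of $\cH^q(\overline{A_n})$ at any point. In the generic case, shrink $S$ so
that every stratum meets the generic fibre. The local ring of $S$ at its
generic point is Artinian, hence excellent, so the same bounds hold at the
points of this fibre. In both cases \ref{l.count} applies to each stratum,
and $[A_1]=0$. The triangle $Ri^!L\to i^*L\to A_1\to$ gives
$[Ri^!L]=[i^*L]$.

\emph{Step 2: closed immersions.} A closed immersion into an affine scheme is
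a composite of immersions as in Step~1, so (a) holds for it. For a closed
immersion of stacks, apply \ref{l.charts} to $i_*([Ri^!L]-[i^*L])$ and use
smooth base change. This proves (a).

\emph{Step 3: morphisms of affine schemes.} Let $j$ be an open immersion with
complement $i$. The triangle $i_*Ri^!j_!L\to j_!L\to Rj_*L\to$ and Step~2
give
\[
[j_!L]-[Rj_*L]=i_*[Ri^!j_!L]=i_*[i^*j_!L]=0 .
\]
A morphism of affine schemes of finite type is an open immersion followed by
a proper morphism, so (b) holds for it.

\emph{Step 4: the general case.} By \ref{l.charts} and smooth base change, we
may assume that $\cY=Y$ is an affine scheme. We use Noetherian induction on
$\cX$, which we may assume reduced. In the generic case the induction is on
the generic fibre, and we first shrink $S$ so that every irreducible
component of $\cX$ dominates it. Take $j\colon\cU\to\cX$, $c$ and $g$ as in
\ref{l.gerbe}, and let $i$ be the complement of $j$. Consider the triangle
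\[
R(fi)_*Ri^!L\to Rf_*L\to Rg_*Rc_*j^*L\to .
\]
By induction and Step~2, the first term is finite, of class
$(fi)_![Ri^!L]=(fi)_![i^*L]$.

Put $M^q=R^qc_*j^*L$. All the complexes $Rg_*M^q$ lie in $\Dbc$. In the
generic case a single shrinking achieves this, because the cohomology sheaves
of the $\overline{M^q}$ are extensions of the finitely many simple sheaves of
\ref{l.gerbe} (b). For almost all $q$, the sheaf $M^q$ is torsion (zero if
$\Lambda$ is finite), and so is the cohomology of $Rg_*M^q$. By the Leray
spectral sequence, the third term of the triangle is finite. By Step~3 and
\ref{l.gerbe} (a), its class is
\[
\sum_q(-1)^q[Rg_*M^q]=g_![Rc_*j^*L]=g_![Rc_!j^*L]=(fj)_![j^*L].
\]
Thus $Rf_*L$ is finite, of class $(fi)_![i^*L]+(fj)_![j^*L]=[Rf_!L]$.
\end{proof}

\section{Passage to Noetherian bases}\label{S5}

We recall the theorem of Fujiwara and Gabber (\cite[6.6.4]{Fu}, see also
\cite[XX]{ILO}). Let $(B,I)$ be a Noetherian henselian pair. The cohomology
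of $\Spec B-V(I)$ with coefficients in a torsion sheaf does not change when
$B$ is replaced by its $I$-adic completion.

\begin{Lemma}\label{l.formal}
Let $S$ be local, with completion $\widehat S$. Let $i$ be the inclusion of
the closed fibre of a stack $\cX$, and $j$ its complement.
\begin{enumerate}
\item On $D^+$, the functors $i^*Rj_*$ and $Ri^!$ are unchanged by base
change to $\widehat S$.
\item If $M\in D^+_c(\cX,\cO)$ is finite, then $Ri^!M$ is finite and
$[Ri^!M]=[i^*M]$. If $M\in\Dbc$, then $Ri^!M\in\Dbc$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) It suffices to treat $i^*Rj_*$, with coefficients in $F$ and $\cX$ an
affine scheme. Let $\fm$ be the maximal ideal of $S$. At a geometric point of
the closed fibre, the strict local rings of $\cX$ and of
$\cX\times_S\widehat S$ are Noetherian and henselian along $\fm$, and they
have the same $\fm$-adic completion. Apply the theorem just recalled to both.

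(b) By (a) we may assume $S$ complete, hence excellent. Apply \ref{t.qe} (a)
to the sheaves $\cH^q(M)$, almost all of which are torsion, and use the
hypercohomology spectral sequence.
\end{proof}

\begin{proof}[Proof of \ref{t.main} (b)]
Both direct images commute with localization, so we may assume that $\cY=S$
is local with closed point $y$. Let $i_y\colon y\to S$ and
$i\colon\cX_y\to\cX$ be the inclusions, and $f_y\colon\cX_y\to y$ the
projection. We have $Ri_y^!Rf_*\simeq Rf_{y*}Ri^!$. In $\Kt(y)$,
\begin{align*}
[i_y^*Rf_*L]&=[Ri_y^!Rf_*L]=[Rf_{y*}Ri^!L]
  &&\text{by \ref{l.formal} (b) for $Rf_*L$,}\\
&=f_{y!}[Ri^!L]&&\text{by \ref{t.qe} (b) over the field $\kappa(y)$,}\\
&=f_{y!}[i^*L]=[i_y^*Rf_!L]&&\text{by \ref{l.formal} (b) for $L$.}\qedhere
\end{align*}
\end{proof}

In the absence of (A), an $\ell$-adic class need not be detected by points.
In codimension $\le1$ we can use \ref{l.count} instead.

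\begin{Proposition}\label{p.codim}
In the situation of \ref{t.main}, assume that $\cY=Y$ is an affine scheme.
Let $s\in S$ be a point whose local ring has dimension $\le1$, and let $T$ be
its closure. Then $[Rf_*L]$ and $[Rf_!L]$ have the same restriction to
$Y_{T'}$ for some nonempty open subset $T'$ of $T$.
\end{Proposition}

\begin{proof}
We may shrink $S$ around $s$. So we may assume that $T=V(t)$ as a set, where
$t$ is a parameter at $s$, or $t=0$ in dimension $0$. Put $V=S-T$. Write $i$
and $j$ for the inclusions of $T$ and $V$ and for their base changes, and put
\[
A_n=i^*Rf_*\,j_!(j^*L\otimes t^*J_n).
\]
We have a distinguished triangle
\[
A_1\to i^*Rf_*L\to Rf_{T*}i^*L\to .
\]
By \ref{p.gen} over $T$, after shrinking, the third term is finite and has
class $[Rf_{T!}i^*L]=[i^*Rf_!L]$. The second term is finite by hypothesis.
Hence $A_1$ is finite, and we must show that $[A_1]=0$ after a further
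shrinking.

By \eqref{e.J} we have triangles \eqref{e.tri}, so all the $A_n$ are finite.
Stratify $Y_T$ into irreducible strata on which the
$\cH^q(A_1)\otimes\Lambda$ are lisse, and shrink $S$ so that each stratum
meets $Y_s$. By \ref{l.count} and \eqref{e.bound}, it suffices to show that
the cohomology sheaves of
\[
A_\infty=i^*Rf_*\,j_!(j^*\overline L\otimes t^*J_\infty)
\]
have finite stalks on $Y_s$. For this we may localize $S$ at $s$. Then $T$ is
the closed point and $V$ is Artinian, possibly empty.

The sheaf $J_\infty$ is a filtered colimit of lisse sheaves, so tensoring
with it commutes with $Rf_{V*}$. The triangle $j_!\to Rj_*\to i_*i^*Rj_*\to$
therefore gives
\[
A_\infty\to\Psi_Y(Rf_{V*}j^*\overline L)\to
Rf_{T*}\Psi_\cX(j^*\overline L)\to .
\]
The functors $Rf_{V*}$ and $Rf_{T*}$ preserve $D^+_c(-,F)$, by the finiteness
theorem over a field and cohomological descent. By \ref{l.formal} (a), the
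functors $\Psi_Y$ and $\Psi_\cX$ may be computed over $\widehat S$. So they
preserve $D^+_c$ too, by \ref{t.psi}. Thus $A_\infty\in D^+_c(Y_s,F)$.
\end{proof}

\begin{proof}[Proof of \ref{t.main} (a)]
The finiteness of $Rf_!L$ was shown in \ref{s.shriek}. By \ref{l.charts} and
smooth base change, we may assume that $\cY=Y$ is an affine scheme. Put
$x=[Rf_*L]-[Rf_!L]$. By part (b), $x$ vanishes at every point. If $\Lambda$
is finite, then $x=0$ by \ref{l.points}.

Assume (A$_2$). Let $Z\subset Y$ be an integral closed subscheme, and let $T$
be the closure of its image in $S$. If $T$ has codimension $\ge2$, then $Z$
satisfies (A), and $x$ vanishes on $Z$ by \ref{l.points}. Otherwise $x$
vanishes on a nonempty open subscheme of $Z$, by \ref{p.codim}. We conclude
by \ref{s.K} (c).
\end{proof}

\section{A counterexample in dimension three}\label{S6}

We prove \ref{t.cex}. The scheme will contain two divisors, each with
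infinitely many nodal curves, such that at every point of their intersection
one of the two is regular. The construction of the ring is adapted from
Hochster's examples \cite{Ho} and from Gabber's example of a
non-constructible direct image \cite[XIX]{ILO}. We fix an isomorphism
$\Z_\ell(1)\simeq\Z_\ell$ over $\C$, and omit Tate twists.

\begin{ssect}\label{s.ring}
Let $P(u,v)=v^2-u^2(u+1)$. The morphism $P\colon\A^2_\C\to\A^1_\C$ is flat,
has geometrically integral fibres, and is smooth where $v\ne0$. Its fibre
over $0$ is a cubic $C$ with one node $o=(0,0)$. For $n\ge1$, let
$\eps(n)\in\{1,2\}$ have the parity of $n$, and let $\eps'(n)=3-\eps(n)$. Put
\[
A=\C[x_1,x_2,u_1,v_1,u_2,v_2,\dots]\big/
\bigl(P(u_n,v_n)-x_{\eps(n)}\bigr)_{n\ge1}.
\]
Let $A_M$ be defined in the same way using only the indices $n\le M$. Then
$A=\bigcup A_M$, and $A$ is flat over each $A_M$ with geometrically integral
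fibres. The ideals
\[
(x_1),\quad(x_2),\quad\fq=(x_1,x_2),\quad\fp_n=\fq+(u_n,v_n)
\]
are prime. Indeed, $A/(x_1)$ and $A/(x_2)$ are flat over a polynomial ring in
one variable with integral fibres, while $A/\fq$ and $A/\fp_n$ are tensor
products of copies of the ring of $C$. Moreover
\begin{equation}\label{e.pn}
\fp_n\cap A_M=\fq\cap A_M\quad\text{for }n>M .
\end{equation}
Let $S$ be the spectrum of the localization of $A$ at the complement of
$\bigcup_n\fp_n$. Let $z_n\in S$ be the point defined by $\fp_n$, and put
$S_n=\Spec A_{\fp_n}$.
\end{ssect}

\begin{Lemma}\label{l.S}
The scheme $S$ is Noetherian and regular of dimension $3$, and its closed
points are the $z_n$. The morphism
$(u_n,v_n,x_{\eps'(n)})\colon S_n\to\A^3_\C$ is a filtered limit of smooth
morphisms from affine schemes, and these three functions form a regular
system of parameters at $z_n$.
\end{Lemma}

\begin{proof}
For $m\ne n$ we have $v_m\notin\fp_n$. After these elements are inverted, the
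rings $A_M$, $M\ge n$, are smooth over $\C[u_n,v_n,x_{\eps'(n)}]$, with
smooth transition maps. In each of them $\fp_n\cap A_M$ is generated by
$u_n,v_n,x_{\eps'(n)}$. So $A_{\fp_n}$ is a filtered colimit of regular local
rings of dimension~$3$, along flat local maps under which the maximal ideals
generate one another. Such a colimit is Noetherian
\cite[$0_{\mathrm{III}}$ 10.3.1.3]{EGA}, and it is regular with the same
parameters.

Next we show that an ideal $I\subset\bigcup\fp_n$ lies in some $\fp_n$. We
may assume that $I$ contains an element $g\notin\fq$, say $g\in A_{M_0}$ with
$M_0\ge1$. For $M\ge M_0$, the ideal $I\cap A_M$ lies in
$\bigcup_{n\le M}\fp_n$ by \eqref{e.pn}. By prime avoidance it lies in one
$\fp_n$, and $n\le M_0$ because $g\in\fp_n$. Some $n$ occurs for infinitely
many $M$, and then $I\subset\fp_n$. The $\fp_n$ being pairwise incomparable,
the closed points of $S$ are the $z_n$.

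Finally, let $\fp\subset\fp_n$ be a prime of $A$. The ideals
$(\fp\cap A_M)A$ are prime, since $A$ is flat over $A_M$ with integral
fibres. They form an increasing sequence with union $\fp$, which is
stationary because $A_{\fp_n}$ is Noetherian. So $\fp$ is finitely generated,
and $S$ is Noetherian by Cohen's theorem.
\end{proof}

\begin{ssect}\label{s.chi}
For $\eps\in\{1,2\}$, let $e_\eps\colon D_\eps=V(x_\eps)\to S$ be the
inclusion. This is an integral divisor, with generic point $\xi_\eps$. Let
$i\colon Z=D_1\cap D_2\to S$ be the inclusion. The scheme $Z$ is integral,
and by \eqref{e.pn} each nonempty open subset of $Z$ contains almost all the
$z_n$.

Gluing $\ell^m$ copies of the normalization of $C$ in a cycle gives a
connected cyclic \'etale cover of $C$, which splits over $C-\{o\}$. These
covers define a character $\theta\colon\pi_1(C)\to\Z_\ell$. Let $\theta_n$ be
its pullback under $(u_n,v_n)\colon D_{\eps(n)}\to C$, and put
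\[
\chi_\eps=\prod_{\eps(n)=\eps}(1+\ell^n)^{\theta_n}\colon
\pi_1(D_\eps)\to\Z_\ell^\times .
\]
The product converges uniformly. We regard $\chi_\eps$ as a lisse
$\Z_\ell$-sheaf of rank one. It has two properties.
\begin{enumerate}
\item \emph{It is trivial at $\xi_\eps$.} Indeed, $\xi_\eps$ maps to
$C-\{o\}$ under each $(u_n,v_n)$ with $\eps(n)=\eps$.
\item \emph{It is nontrivial on every nonempty open subset of $Z$.} Indeed,
such a subset contains $Z\cap S_n$ for some $n$ with $\eps(n)=\eps$. On
$Z\cap S_n$, the characters $\theta_m$ with $m\ne n$ are trivial, since $v_m$
is invertible. On the other hand, $Z\cap S_n$ is the local scheme of
$C\otimes\kappa(z_n)$ at its node, over which the cyclic covers above remain
connected. So $\theta_n$ is surjective there, and $\chi_\eps$ takes the value
$1+\ell^n$.
\end{enumerate}
\end{ssect}

\begin{ssect}\label{s.gysin}
Fix a trivialization of $\chi_\eps$ at $\xi_\eps$. We use it to define a
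twisted Gysin morphism
\[
\gamma_\eps\colon e_{\eps*}\chi_\eps[-2]\to\Z_\ell .
\]
Since $S$ is regular, $Re_\eps^!(\Z/\ell^m)$ lies in $D^{\ge2}$. For $V$
affine and \'etale over $S$, each irreducible component of $D_\eps\times_SV$
is a Cartier divisor, and so has a cycle class. These classes give the second
arrow in
\[
\chi_\eps/\ell^m\to\xi_{\eps*}(\Z/\ell^m)\to R^2e_\eps^!(\Z/\ell^m),
\]
and the trivialization gives the first. The composite defines $\gamma_\eps$
modulo $\ell^m$. These morphisms are compatible as $m$ varies. The mapping
spaces in which they lie are discrete, because
$Re_\eps^!(\Z/\ell^m)\in D^{\ge2}$. They therefore define $\gamma_\eps$.

Let $K_\eps$ be a cone of $\gamma_\eps$, and put
$K=K_1\otimes^LK_2\in\Dbc(S,\Z_\ell)$.
\end{ssect}

\begin{Lemma}\label{l.K}
We have $Ri^!K=0$.
\end{Lemma}

\begin{proof}
It suffices to check this modulo $\ell$ on each $S_n$. By symmetry, assume
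$\eps(n)=1$. We work on $S_n$, keeping the same notation. As $i$ factors
through $e_2$, it is enough to show that $Re_2^!\overline K=0$.

By \ref{l.S}, the divisor $D_2$ is regular on $S_n$. So the trivialization of
$\chi_2$ extends from $\xi_2$ to $D_2$, and $\gamma_2$ is the usual Gysin
morphism. By purity $Re_2^!\overline{K_2}=0$, that is,
$\overline{K_2}\simeq Rj_{2*}\F_\ell$, where $j_2$ is the inclusion of
$\{x_2\ne0\}$. In view of the triangle
\[
e_{1*}(\overline{\chi_1}\otimes e_1^*\overline{K_2})[-2]\to
\overline{K_2}\to\overline K\to,
\]
and since $\overline{\chi_1}$ is lisse, it remains to show that the base
change morphism $e_1^*Rj_{2*}\F_\ell\to Rj'_{2*}\F_\ell$ is an isomorphism,
where $j'_2\colon D_1-Z\to D_1$ is the inclusion.

By \ref{l.S}, $S_n$ is a limit of smooth schemes over $\A^2\times\A^1$, with
coordinates $(u_n,v_n)$ and $x_2$, and $D_1$ is the inverse image of
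$C\times\A^1$. By smooth base change, we are reduced to the direct image of
$\F_\ell$ under $\A^2\times\G_m\to\A^2\times\A^1$. Its formation commutes with
the base change $C\to\A^2$ by relative purity \cite[XVI 3.7]{SGA4}.
\end{proof}

\begin{proof}[Proof of \ref{t.cex}]
Let $j\colon U=S-Z\to S$ be the inclusion, and put $L=j^*K$. By \ref{l.K},
$Rj_*L\simeq K$ lies in $\Dbc(S,\Z_\ell)$. By the definition of the $K_\eps$,
the restriction of $[Rj_*L]-[j_!L]$ to $Z$ is
\[
[i^*K]=(1-[\chi_1])(1-[\chi_2])=1+[\chi_1\chi_2]-[\chi_1]-[\chi_2].
\]
Suppose that this class is zero. The Tate twist being trivial, \ref{s.K} (b)
shows that $1\oplus\chi_1\chi_2$ and $\chi_1\oplus\chi_2$ have the same
Jordan--H\"older factors on some nonempty open subset of $Z$. Then $\chi_1$
or $\chi_2$ is trivial on that subset, which contradicts \ref{s.chi} (b).
\end{proof}

\begin{Remark}
The class $(1-[\chi_1])(1-[\chi_2])$ vanishes at every point of $Z$, and so
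does its reduction modulo $\ell$ on all of $Z$, as \ref{t.main} predicts. Its
support $Z$ has codimension $2$ in $S$ and has no nonempty unibranch open
subscheme, so (A$_2$) fails. We do not claim that every base which violates
(A$_2$) carries a counterexample.
\end{Remark}

\end{document}
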